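\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}

\def\cA{{\mathcal A}}
\def\cC{{\mathcal C}}
\def\cD{{\mathcal D}}
\def\cM{{\mathcal M}}
\def\cN{{\mathcal N}}
\def\cR{{\mathcal R}}
\def\Z{{\mathbb Z}}
\def\F{{\mathbb F}}
\def\E{{\mathbb E}}
\def\e{{\mathbf e}}
\def\eps{\varepsilon}

\begin{document}

\title{\bf Minimal Niven numbers and Mersenne divisors}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $a_k$ be the least positive multiple of $k$ with binary digit sum $k$.
We prove that $a_k<2^{k+m}$ for all but $O(x2^{-m})$ odd $k\le x$, uniformly
in $m$ and $x$. Apart from $O(x2^{-(1+c)m})$ of them, the exceptions are
explicitly described multiples of numbers $2^N-1$. We also disprove a density
conjecture of Fredricksen, Ionascu, Luca and St\u anic\u a, and find the
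average order of $a_k/2^k$ over odd $k$ up to a constant factor.
\end{abstract}

\section{Motivation}

The binary \emph{minimal Niven number} $a_k$ is the least positive multiple of
$k$ having exactly $k$ ones in base $2$. Put $c_k=a_k/k$. Trivially
$a_k\ge 2^k-1$. To measure the loss in this bound, Fredricksen, Ionascu, Luca
and St\u anic\u a \cite{FILS} introduced, for $m\ge1$, the set $\cC_m$ of odd
$k$ such that
\[
2^{k+m}-1\equiv 2^{j_1}+\cdots+2^{j_m}\pmod k
\quad\text{for some } 0\le j_1<\cdots<j_m\le m+k-2 .
\]
These sets increase with $m$, and an odd $k$ lies in $\cC_m$ exactly when
$a_k<2^{k+m}$.

The main theorem of \cite{FILS} says that $k\in\cC_{m(k)}$ for all but
$O(x/\log\log\log x)$ odd $k\le x$, where
$m(k)=\lfloor\exp(4000(\log\log\log k)^3)\rfloor$. It is deduced there that
the sum of $c_k/2^k$ over odd $k\le x$ is $O(x/\log\log\log x)$. The same
paper proves that $\cC_1$ has density zero, and conjectures this for every
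$\cC_m$. We know of no later improvement. The closest work concerns the least
binary digit sum $M(n)$ of a positive multiple of $n$. Elsholtz \cite{El}
proved that $M(p)\le7$ for almost all primes $p$. Ionascu, Luca and Merino
\cite{ILM} proved that the mean of $M(n)$ up to $x$ is $O((\log\log x)^3)$,
sketched how this might be lowered to any iterated logarithm, and conjectured
that the mean is bounded.

In this paper we determine the exceptional set up to a power saving. Let
$\cM_m$ be the set of odd $k$ such that, for some $N>m$,
\begin{equation}\label{eq:M}
2^N-1\mid k\qquad\text{and}\qquad k \bmod N\in\{1,2,\ldots,N-m\}.
\end{equation}
No element of $\cM_m$ lies in $\cC_m$. Our main result,
Theorem~\ref{thm:main}, is that there is an absolute constant $c>0$ with
\[
\#\{k\le x\text{ odd}: k\notin\cC_m\}=\#\cM_m(x)+O\bigl(x2^{-(1+c)m}\bigr)
\ll x2^{-m}
\]
for all $m,x\ge1$. So the function $m(k)$ above can be replaced by any function
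tending to infinity, and by no bounded one. It also follows that the sum of
$c_k/2^k$ over odd $k\le x$ has exact order $\log x\log\log x$, and that the
mean of $M(n)$ is bounded.

In Section~\ref{sec:density} we show that $\cC_m$ has a positive density for
every $m\ge6$, which disproves the conjecture of \cite{FILS}, and we give an
asymptotic formula for this density. All of these results are unconditional.
For the remaining values $2\le m\le5$ we obtain a positive density only under
the Riemann hypothesis for Kummer fields.

Throughout, $k$ is odd, $p$ is an odd prime, and $t_k$ is the order of $2$
modulo $k$. The functions $\phi$ and $\lambda$ are those of Euler and
Carmichael, and $\omega$ counts distinct prime factors. We put
$\cA(x)=\cA\cap[1,x]$ and $\e(\alpha)=\exp(2\pi i\alpha)$. Also, $\|\alpha\|$
is the distance from $\alpha$ to $\Z$, $\log_2$ is the logarithm to base $2$,
and $\E$ denotes expectation. Implied constants are absolute unless a
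dependence is indicated or a parameter has been fixed.

\section{Easy description of the sets $\cC_m$}

A \emph{power} modulo $k$ is a residue $2^j$ with $j\in\Z$. In a sum of powers
we allow repetitions. Since $2^j=2^{j-1}+2^{j-1}$, a sum of $m\ge1$ powers is
also a sum of $m+1$ powers.

\begin{lem}\label{lem:distinct}
We have $k\in\cC_m$ if and only if $2^{k+m}-1$ is a sum of $m$ powers
modulo~$k$.
\end{lem}

\begin{proof}
Only sufficiency needs proof, and we may assume $k,m>1$. Put $t=t_k$.

Suppose that $2t<k$. Regard the exponents as classes modulo $t$, and merge
equal powers until the classes are distinct. Put $b=\lfloor m/t\rfloor$. While
there are fewer than $m$ terms, some class occurs at most $b$ times. Moving up
from it through unused classes, we find a class $j$ which occurs and is such
that $j-1$ occurs at most $b$ times. Replace one $2^j$ by $2^{j-1}+2^{j-1}$.
We finish with $m$ terms, each class occurring at most $b+2$ times. Since
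$(b+2)t\le m+k-1$, they can be given distinct exponents in $[0,m+k-2]$.

Suppose that $2t>k$. Then $t=\phi(k)$, so $k$ is a prime power and every unit
is a power. It suffices to show that $k\in\cC_2$. For $k=3$ we have
$31\equiv2+8$. For $k>3$ there are at least three units $y$ such that
$2^{k+2}-1-y$ is a unit, and the two units coincide for at most one $y$.
\end{proof}

The next fact is well known; compare Stolarsky \cite{St}.

\begin{lem}\label{lem:mersenne}
Let $n\equiv w\pmod N$ with $1\le w\le N$. Then $2^n-1$ is a sum of $m$ powers
modulo $2^N-1$ if and only if $w\le m$.
\end{lem}

\begin{proof}
We have $2^n-1\equiv 1+2+\cdots+2^{w-1}$. Conversely, merging equal powers
turns any representation into the sum of a nonempty subset of
$\{1,2,\ldots,2^{N-1}\}$, and different nonempty subsets have incongruent sums.
\end{proof}

Taking $n=k+m$, we see that $k\in\cM_m$ exactly when $2^{k+m}-1$ fails to be a
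sum of $m$ powers modulo some divisor of $k$ of the form $2^N-1$.

\section{Elementary bounds for sums of powers}\label{sec:elem}

Let $G=\Z/k\Z$, and let $B_r\subseteq G$ be the set of sums of at most $r$
powers, the empty sum included. Put
\[
\ell(z)=\min\{r:z\in B_r\},\qquad W=W(k)=\max_{z\in G}\ell(z).
\]
In a Cayley graph of $\F_2^n$ a shortest path spans an isometric cube, and one
can then pack spheres as in coding theory. We adapt this standard idea to $G$,
using the fact that twice a power is a power.

Let $r\ge1$. Choose $z_0$ with $\ell(z_0)=W$, and choose $z_1\in B_{2r}$ so
that $A=B_r\cap(z_1-B_r)$ is as large as possible. Write
$z_0-z_1=\sum_{j\in J}g_j$ as a sum of as few powers $g_j$ as possible. Then
\begin{equation}\label{eq:AJ}
|A|\ge |B_r|^2/|B_{2r}|,\qquad W-2r\le|J|\le W.
\end{equation}
For $I\subseteq J$ put $g_I=\sum_{j\in I}g_j$. The coefficients in
$g_J+g_I-g_{I'}$ are $0$, $1$ or $2$, and vanish on $I'\setminus I$. Hence
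\begin{equation}\label{eq:swap}
\ell(g_J+g_I-g_{I'})\le|J|-|I'\setminus I|.
\end{equation}

\begin{lem}\label{lem:cube}
If $a,a'\in A$ and $g_{I'}+a'\in g_I+a+B_t$, then $|I'\setminus I|\le t+2r$.
\end{lem}

\begin{proof}
We have $z_0=(z_1-a')+a'+g_J\in(z_1-a')+a+B_t+(g_J+g_I-g_{I'})$. Thus
$W\le 2r+t+|J|-|I'\setminus I|$ by \eqref{eq:swap}.
\end{proof}

By the case $t=0$, each fibre of the map $(I,a)\mapsto g_I+a$ has size at most
\begin{equation}\label{eq:fibre}
\sum_{i\le4r}\binom Wi\le\theta^{-4r}(1+\theta)^W\qquad(0<\theta<1).
\end{equation}

\begin{prop}\label{prop:pack}
For $\eps>0$ and $r\ge1$ we have
$W\le(1+\eps)\log_2(k/|B_r|)+O_\eps(r)$.
\end{prop}

\begin{proof}
By \eqref{eq:fibre}, $2^{|J|}|A|\le k\theta^{-4r}(1+\theta)^W$. With
\eqref{eq:AJ}, this gives
\[
(1-\log_2(1+\theta))W\le\log_2(k/|B_r|)+\log_2(|B_{2r}|/|B_r|)+O_\theta(r).
\]
For some $r'=2^ir$ with $0\le i<\lceil1/\theta\rceil$ we have
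$|B_{2r'}|/|B_{r'}|\le(k/|B_r|)^\theta$. Apply the inequality to $r'$, and take
$\theta$ small.
\end{proof}

\begin{lem}\label{lem:close}
Let $\eps>0$, and let $S,S'\subseteq G$ be nonempty. There are $z\in S$ and
$z'\in S'$ with
\[
\ell(z'-z)\le\eps W+O_\eps\Bigl(\log\frac{2k^2}{|S||S'|}\Bigr).
\]
\end{lem}

\begin{proof}
Put $S_y=S\cap(S'-y)$. Suppose that $|S_y|\ge\beta k$ and
$\ell(y)\ge32\log(2/\beta^2)$. Write $y=g_J$ as a sum of $\ell(y)$ powers, and
let $I,I'$ be independent uniformly random subsets of $J$. By the
Cauchy--Schwarz inequality, $\E|(S_y+g_I)\cap(S_y+g_{I'})|\ge\beta^2k$. By
Hoeffding's inequality, $|I'\setminus I|<|J|/8$ has probability at most
$\exp(-|J|/32)\le\beta^2/2$. So for some pair with $|I'\setminus I|\ge|J|/8$,
the intersection has at least $\beta^2k/2$ elements.

Put $y'=y+g_I-g_{I'}$. If $a+g_I=a'+g_{I'}$ with $a,a'\in S_y$, then
$a+y'=a'+y\in S'$. Therefore $|S_{y'}|\ge\beta^2k/2$, and
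$\ell(y')\le\frac78\ell(y)$ as in \eqref{eq:swap}.

By averaging, we can start with $\beta=|S||S'|/k^2$. Each step squares
$2/\beta$. Within $O_\eps(1)$ steps, either $\ell(y)\le\eps W$ or
$\ell(y)<32\log(2/\beta^2)$. In both cases we are done.
\end{proof}

\section{Short sums are dense for most $k$}

Put $\gamma=10^{-3}$. Call a prime $p$ \emph{free} in the odd integer $n$ if
\[
p\,\|\,n,\qquad t_p\ge p^{1/2-\gamma},\qquad
\gcd(p-1,\lambda(n/p))\le p^\gamma .
\]
Let $\cR$ be the set of odd $n$ whose free primes have product at most
$\sqrt n$. We use Erd\H os's observation that
\begin{equation}\label{eq:erdos}
\#\{p:t_p\le y\}\le y^2,
\end{equation}
which holds because these primes divide $\prod_{t\le y}(2^t-1)$. The next
lemma is an application of Rankin's method, in the spirit of the upper bounds
of Erd\H os and Pomerance for Carmichael numbers.

\begin{lem}\label{lem:core}
For fixed $K$ and large $D$,
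\[
\sum_{n\in\cR,\ n>D}\frac1n\le\exp\Bigl(-\frac{K\log D}{\log\log D}\Bigr).
\]
\end{lem}

\begin{proof}
As $K$ is arbitrary, it suffices to treat $D<n\le2D$. Call an odd prime power
$q$ \emph{exceptional} if it is not prime or if $t_q<q^{1/2-\gamma}$. Factor
$n=q_1\cdots q_s$ into coprime prime powers. Let $n_1$ be the product of the
exceptional $q_i$, and $n_2$ the product of the other $q_i$ which are not free.
Comparing exponents of each prime, we have
\[
n_2^\gamma\le\prod_i\gcd(\phi(q_i),\lambda(n/q_i))\le(\phi(n)/\lambda(n))^2.
\]
For $n\in\cR$ we have $n_1n_2\ge\sqrt n$, so
$w(n):=n_1\phi(n)/\lambda(n)\ge n^{\gamma/4}$. Moreover $w(n)=\prod w_i$, where
$w_i$ is $\gcd(\phi(q_i),\lambda(q_1\cdots q_{i-1}))$, multiplied by $q_i$ if
$q_i$ is exceptional.

Fix $K_1>4K/\gamma$ and put $\theta=K_1/\log\log D$. Given
$v=\lambda(q_1\cdots q_{i-1})\le2D$, the bound \eqref{eq:erdos} and the
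Brun--Titchmarsh inequality yield
\[
\sum_{q_i\le2D}\frac{w_i^\theta}{q_i}
\le\sum_{q\text{ exceptional}}q^{2\theta-1}
+\sum_{g\mid v}g^\theta\sum_{\substack{p\le2D\\ g\mid p-1}}\frac1p
\ll\log\log D\sum_{g\mid v}\frac{g^\theta}{\phi(g)} .
\]
The last sum is $\exp(O(\sum_{l\mid v}l^{\theta-1}))$, with $l$ prime. Here
$l^\theta\le e^{K_1}$ for $l\le\log D$, and each of the $O(\log D)$ larger
$l$ contributes $O(1/\log D)$. So the displayed quantity is
$(\log\log D)^{O(1)}$.

Put $s_0=\log D/(\log\log D)^{3/2}$. Summing over $q_s,\ldots,q_1$ in turn, we
find that the $n$ with $s\le s_0$ contribute at most
\[
D^{-\theta\gamma/4}(\log\log D)^{O(s_0)}
=\exp\Bigl(-\Bigl(\frac{K_1\gamma}4+o(1)\Bigr)\frac{\log D}{\log\log D}\Bigr).
\]
The others contribute at most
\[
\sum_{s>s_0}\frac{(\log\log D+O(1))^s}{s!}
=\exp\Bigl(-(1+o(1))\frac{\log D}{\sqrt{\log\log D}}\Bigr).\qedhere
\]
\end{proof}

\begin{lem}\label{lem:cosets}
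Let $p$ be large, let $\Gamma$ be a subgroup of $\F_p^*$ of order $h$, and let
$b_1,\ldots,b_n\in\F_p^*$. Then $b_1\Gamma+\cdots+b_n\Gamma\supseteq\F_p^*$ if
$h\ge p^{0.497}$ and $n\ge6$, and also if $h>p^{3/4}$ and $n\ge2$. If
$h\ge p^{0.497}$ and $n\ge7$, the sumset is $\F_p$.
\end{lem}

\begin{proof}
Surplus summands can be chosen so as to leave a nonzero remainder. So it is
enough to represent $z\ne0$ with $n=6$ or $n=2$, respectively. Put
$T_a=\sum_{y\in\Gamma}\e(ay/p)$ and $\Phi=\max_{a\ne0}|T_a|\le\sqrt p$. By
H\"older's inequality, the number of solutions of
$b_1y_1+\cdots+b_ny_n=zy_0$ in $\Gamma$ differs from $h^{n+1}/p$ by at most
$p^{-1}\sum_{a\ne0}|T_a|^{n+1}\le p^{(n-1)/2}h$. This settles $n=2$, and also
$n=6$ when $h>p^{2/3}$.

For $h\le p^{2/3}$, Shkredov \cite[Theorems 1 and 8]{Sh} gives
\[
\Phi\ll h^{1/2}p^{1/6}(\log p)^{1/6},\qquad
\frac1p\sum_a|T_a|^4\ll\bigl(h^3p^{-1/3}+h^{31/13}p^{1/26}\bigr)\log p .
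\]
The error for $n=6$ is then
$O((h^{9/2}p^{1/6}+h^{101/26}p^{7/13})(\log p)^2)$. This is $o(h^7/p)$ because
$0.497>\max(7/15,40/81)$.
\end{proof}

We apply this one prime at a time, refining the Chinese remainder arguments of
\cite{FILS,ILM}. Let $p$ be free in $n$. Adding multiples of $N\lambda(n/p)$ to
the exponents in a sum of powers leaves the sum unchanged modulo $n/p$. Modulo
$p$, each term moves independently through a coset of a subgroup $\Gamma$ with
\begin{equation}\label{eq:lift}
|\Gamma|\ge t_p/(Np^\gamma).
\end{equation}
Define
\[
X_{N,r}(k)=\Bigl\{\sum_{j=0}^{r-1}2^{j+Ny_j}\bmod k:\ y_j\ge0\Bigr\}
\subseteq B_r .
\]

\begin{prop}\label{prop:dense}
Fix $0<\eps<1/4$, let $m$ be large, and put $r=\lceil\eps m\rceil$. For
$m/2\le N\le2m$, $0\le u\le2m$ and all $x$, at most $x2^{-u+3\eps m}$ odd
$k\le x$ satisfy $|X_{N,r}(k)|\le2^{-u}k$.
\end{prop}

\begin{proof}
Put $D=m^{\eps^2m}$ and $s=\lfloor2m/\log m\rfloor$. We discard the $k$ with a
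divisor in $\cR$ exceeding $D$, and those with more than $s$ prime factors up
to $D$. By Lemma~\ref{lem:core} and the estimate
$(\log\log D+O(1))^s/s!=e^{-2m+o(m)}$, we lose $O(x4^{-m})$ integers.

Starting from a remaining $k$, repeatedly divide by a prime $p>m^{2000}$ which
is free in the current integer, until there is none. Let $d$ be the result. By
\eqref{eq:lift} and Lemma~\ref{lem:cosets}, no step changes the density of
$X_{N,r}$, so $|X_{N,r}(k)|/k=|X_{N,r}(d)|/d$. Either $d\in\cR$ or
$\sqrt d<m^{2000s}\le e^{4000m}$. In both cases $d\le D$, and hence
$\omega(d)\le s$. The number of remaining $k$ in question is therefore at most
\begin{equation}\label{eq:sumd}
x2^{-u}\sum_{\substack{d\le D\text{ odd}\\ \omega(d)\le s}}
\frac1{|X_{N,r}(d)|}.
\end{equation}

We now average collision probabilities over the modulus, as is done for a
related random walk in \cite{EV}. Let $K=\lceil m^\eps\rceil$. The choices
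$0\le y_j<K$ give $K^r\ge D$ distinct integers below $2^{KN}$. Let $Y,Y'$ be
independent and uniform among them. Then $1/|X_{N,r}(d)|$ is at most the
probability that $d\mid Y-Y'$. The event $Y=Y'$ contributes at most $1$ to the
sum in \eqref{eq:sumd}. If $Y\ne Y'$, then $Y-Y'$ has at most $KN$ prime
factors. Choosing first the primes and then their exponents, we see that the
number of admissible $d\mid Y-Y'$ is at most
\[
(eKN/s)^s\,(e\log_2D/s)^s=e^{2\eps m+o(m)}.
\]
Since $e^2<2^3$, the result follows.
\end{proof}

Combining this with Proposition~\ref{prop:pack}, we get the following.

\begin{cor}\label{cor:W}
As $m\to\infty$, uniformly in $x$, at most $x2^{-m+o(m)}$ odd $k\le x$ have
$W(k)\ge m$.
\end{cor}

\section{Fractions with few digit changes}

Put $\psi(\alpha)=1-\cos2\pi\alpha\asymp\|\alpha\|^2$. For a rational $\xi$
with odd reduced denominator $d(\xi)$, let $E(\xi)$ be the mean of the periodic
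sequence $\psi(2^j\xi)$. Let $\cD_\eta$ be the set of odd $d>1$ such that
\[
\sum_{0\le j<L}\psi(2^j\xi)\le\eta L
\quad\text{for some $\xi$ with $d(\xi)=d$ and some integer }L\ge2\log_2d .
\]
In particular, $d(\xi)\in\cD_\eta$ if $\xi\notin\Z$ and $E(\xi)\le\eta$. The
device of counting digit changes in the next proof goes back to the work of
Linnik and Gallagher \cite{Ga} on primes and powers of $2$.

\begin{lem}\label{lem:count}
For each $0<\eps<1$ there is $\eta>0$ such that
$\sum_{d\in\cD_\eta,\ d>D}1/d\ll_\eps D^{-1+\eps}$ for $D\ge1$.
\end{lem}

\begin{proof}
Consider the $d\in\cD_\eta$ with $\lceil2\log_2d\rceil=n$. The range $[0,L)$
contains at least $L/(2n)$ disjoint intervals of length $n$. After multiplying
$\xi$ by a power of $2$, we may thus assume that
$\sum_{0\le j<n}\psi(2^j\xi)\le2\eta n$. If the binary digits of $\xi \bmod 1$
in places $j+1$ and $j+2$ differ, then $\psi(2^j\xi)\ge1$. So the first $n$
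digits change at most $2\eta n$ times. These digits determine $\xi\bmod1$,
since $d\le2^{n/2}$. Hence there are at most
$2\sum_{i\le2\eta n}\binom ni$ such $d$. For small $\eta$ this gives
$\#\cD_\eta(D)\ll_\eps D^\eps$, and partial summation finishes the proof.
\end{proof}

\begin{lem}\label{lem:rigid}
Let $n$ be large. If $1<d(\xi)\le2^n$ and $E(\xi)\le4.01/n$, then
$d(\xi)=2^N\pm1$ for some $N\ge0.84n$.
\end{lem}

\begin{proof}
Put $d=d(\xi)$, and represent the points $2^j\xi \bmod 1$ in $(-1/2,1/2)$. Call
a point \emph{small} if its absolute value is below $10^{-3}$. Non-small points
exist, and their proportion is $O(1/n)$. Cut the sequence into \emph{blocks},
starting a block at each small point which follows a non-small one.

Consider a block of length $L$ starting at $\alpha$, and let the next one start
at $\alpha'$. Then $2^L\alpha=b+\alpha'$ for an integer $b$, and the block
consists of the points $(b+\alpha')/2^i\bmod1$ with $1\le i\le L$. Its last
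point is not small, so $b$ is odd. Also $|b|/2^L<0.002$. Call the block
\emph{simple} if $b=\pm1$.

The \emph{cost} of the block is the sum of $\psi$ over its points. It is within
$2\pi\cdot10^{-3}$ of $\sum_{i=1}^L\psi(b/2^i)$. The terms $i=1,2$ add up to
$3$. If $|b|=1$, the terms $i=3,4,5$ add more than $0.388$. If $|b|=3$, the
terms $i=3,4$ add more than $2$. If $|b|\ge5$, there is $i\ge4$ with
$\beta=|b|/2^i\in(1/4,1/2)$, and $\psi(\beta)+\psi(2\beta)\ge2$. Thus a simple
block costs at least $3.38$, and any other block at least $4.99$.

The \emph{weight} of the block is $n^{-1}\log_2(1/|\alpha|)\le1$. Call the
block \emph{long} if its weight exceeds $0.51$, and \emph{short} otherwise. The
small points of a block form an initial segment, so there are at most
$\log_2(1/|\alpha|)$ of them. Hence, for large $n$, the hypothesis on $E(\xi)$
shows that
\[
4.02\cdot\text{weight}-\text{cost}
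\]
has a nonnegative sum over the blocks of a period. This quantity is at most
$0.64$ for a long simple block, at most $-1.32$ for a short block, and at most
$-0.97$ for a non-simple block. It follows that somewhere two consecutive long
simple blocks are followed by a long block. Indeed, otherwise every maximal
string of long simple blocks has length $1$ or $2$, and has a negative total
together with the block after it.

Let these three blocks start at $v_1/d$, $v_2/d$, $v_3/d$. The $v_i$ are odd,
because each preceding $b$ is odd. They are prime to $d$, and
$|v_i|<2^{0.49n}$. With $b_1,b_2=\pm1$ and lengths $L_1,L_2>n/2$, we have
\[
d=b_1(2^{L_1}v_1-v_2)=b_2(2^{L_2}v_2-v_3).
\]
Reduction modulo $2^{\min(L_1,L_2)}$ forces $b_1v_2=b_2v_3$. Thus
$2^{L_1}|v_1|=2^{L_2}|v_2|$, and so $|v_1|=|v_2|$. Then $v_1\mid d$, whence
$|v_1|=1$ and $d=2^N\pm1$ with $N=L_1$. Finally, $\psi(2^j\xi)$ has period $N$,
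so $3.38/N\le E(\xi)\le4.01/n$.
\end{proof}

\section{Extremal moduli have a divisor $2^N\pm1$}

Here we study near equality in Proposition~\ref{prop:pack}. We identify the
characters of $G$ with the elements of $\widehat G=k^{-1}\Z/\Z$.

\begin{prop}\label{prop:inverse}
Let $m\to\infty$ along a sequence, and let $k$, $r$, $u$ vary with $m$, where
$1\le r=o(m)$ and $u=m+o(m)$. Suppose that $W(k)\ge m$, that
$|B_r|\ge2^{-u}k$, and that
\begin{equation}\label{eq:hyp}
d(\xi)\le2^u\quad\text{for all $\xi\in\widehat G$ with }
E(\xi)\le(\log m)^{-1/2}.
\end{equation}
Then for large $m$ there are $g=2^N\pm1$ and $d$ such that
\[
g\mid d\mid k,\qquad N\ge0.84m,\qquad d\le2^{m+o(m)},\qquad
|B_r+dG|\le2^{-m+o(m)}k .
\]
\end{prop}

\begin{proof}
Proposition~\ref{prop:pack} gives $W=m+o(m)$, and also
\begin{equation}\label{eq:balls}
|B_s|=2^{-m+o(m)}k\qquad\text{whenever } r\le s=o(m).
\end{equation}

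\emph{Step 1: a map to the cube.} Take $A$ and $J$ as in \eqref{eq:AJ}, so that
$|J|=m+o(m)$. Put
\[
S=\{g_I+a:\ I\subseteq J,\ |I|=\lfloor|J|/2\rfloor,\ a\in A\}.
\]
By \eqref{eq:AJ}, \eqref{eq:fibre} and \eqref{eq:balls}, $|S|\ge2^{-o(m)}k$.
By Lemma~\ref{lem:close}, there is $s=o(m)$ such that each of $S+B_s$ and
$S-B_s$ meets every subset of $G$ with at least $k/m$ elements. Call $y$
\emph{good} if it lies in both sets. All but at most $2k/m$ elements are good.
For good $y$, choose $F(y)\subseteq J$ of size $\lfloor|J|/2\rfloor$ with
$y\in g_{F(y)}+A+B_s$. For other $y$ put $F(y)=\emptyset$.

Let $y$ and $y'\in y+B_t$ be good. Choose a point $g_I+a$ of $S$ in $y'+B_s$.
Lemma~\ref{lem:cube} gives $|I\setminus F(y')|\le2s+2r$ and
$|I\setminus F(y)|\le t+2s+2r$. The three sets have the same size, so
\begin{equation}\label{eq:lip}
|F(y)\mathbin\triangle F(y')|\le2t+8s+8r .
\end{equation}

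\emph{Step 2: the spectrum of $F$.} For $j\in J$, let $F_j(y)$ be the indicator
of $j\in F(y)$. For $\xi\in\widehat G$ put
\[
\sigma(\xi)=\frac4m\sum_{j\in J}\bigl|\E_{y\in G}F_j(y)\e(-\xi y)\bigr|^2 .
\]
If $y$ is uniform in $G$ and $w$ is an independent random element of $G$, then
by Parseval's identity
\begin{equation}\label{eq:pars}
\E|F(y)\mathbin\triangle F(y+w)|
=\frac m2\sum_{\xi\ne0}\sigma(\xi)\bigl(1-\operatorname{Re}\E\,\e(\xi w)\bigr).
\end{equation}

First let $w$ be uniform. Each value of $F$ is taken at no more than
$|B_{r+s}|=2^{-m+o(m)}k$ good points. For fixed $\eps>0$, a Hamming ball of
radius $(1/2-\eps)m$ contains an exponentially small proportion of the subsets
of $J$. So the left side of \eqref{eq:pars} is at least $(1/2-o(1))m$, and
\[
\sum_{\xi\ne0}\sigma(\xi)\ge1-o(1).
\]

Next fix $\tau>0$. Let $w$ be a sum of $t$ independent uniformly random powers,
where $t$ is a Poisson variable with mean $\tau m$. Then
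$|\E\,\e(\xi w)|=\exp(-\tau mE(\xi))$. From \eqref{eq:lip} and
\eqref{eq:pars},
\[
\sum_{\xi\ne0}\sigma(\xi)\bigl(1-\exp(-\tau mE(\xi))\bigr)\le4\tau+o(1).
\]
Since $\tau$ can be arbitrarily small, we draw two conclusions. First, some
$\xi_0\ne0$ has $E(\xi_0)\le(4+o(1))/m$. By \eqref{eq:hyp} and
Lemma~\ref{lem:rigid} with $n=\max(u,m)$, its denominator is $g=2^N\pm1$ with
$N\ge0.84m$. Second, if $T=\lceil\log\log m\rceil$ and
$\Lambda=\{\xi\in\widehat G:E(\xi)\le T/m\}$, then
\begin{equation}\label{eq:tight}
\sum_{\xi\notin\Lambda}\sigma(\xi)=o(1).
\end{equation}
Let $d$ be the least common multiple of the $d(\xi)$ with $\xi\in\Lambda$.
Then $g\mid d\mid k$.

\emph{Step 3: the size of $d$.} Suppose that $d>2^{(1+\kappa)m}$ infinitely
often, for a fixed $0<\kappa<1$. Take a minimal family
$\xi_1,\ldots,\xi_\nu\in\Lambda$ whose denominators have least common multiple
$d_*>2^{(1+\kappa)m}$. By minimality and \eqref{eq:hyp}, we have
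$d_*\le2^{4m}$ and $\nu\le\omega(d_*)\ll m/\log m$.

Let $\xi=\sum b_i\xi_i$, where the $b_i$ are independent uniform integers in
$[-T,T]$. As the $b_i$ have mean zero and $\psi(\alpha)\asymp\|\alpha\|^2$,
\[
\E\,E(\xi)\ll T^2\sum_iE(\xi_i)\ll T^3/\log m .
\]
Write $\xi=a/d_*$. For each $p\mid d_*$, some $d_*\xi_i$ is prime to $p$. So a
prime power $p^j\mid d_*$ divides $a$ with probability at most $p^{-j}+1/T$.
Therefore
\[
\E\log\gcd(a,d_*)\le\omega(d_*)+T^{-1}\log d_*=o(m).
\]
By Markov's inequality, some choice has both $E(\xi)\le(\log m)^{-1/2}$ and
$d(\xi)\ge2^{(1+\kappa)m-o(m)}$. This contradicts \eqref{eq:hyp}, so
$d\le2^{m+o(m)}$.

\emph{Step 4: the subgroup $dG$.} Let $w$ be uniform in $dG$. By
\eqref{eq:pars} and \eqref{eq:tight},
$\E|F(y)\mathbin\triangle F(y+w)|=o(m)$. So there are a good $y$ and $t=o(m)$
such that, for more than half of the $w\in dG$, the point $y+w$ is good and
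$|F(y)\mathbin\triangle F(y+w)|\le t$. These $w$ lie in
$B_{t+r+s}-B_{t+r+s}$, and every element of $dG$ is a sum of two of them. Hence
$B_r+dG\subseteq B_{s'}-B_{s'}$ for some $r\le s'=o(m)$. Ruzsa's triangle
inequality gives $|B_{s'}-B_{s'}|\le|B_{2s'}|^2/|B_{s'}|$, and
\eqref{eq:balls} completes the proof.
\end{proof}

\section{The exceptional set for large $m$}

We are now ready for the main result.

\begin{thm}\label{thm:main}
There is an absolute constant $0<c\le1/2$ such that, for all $m,x\ge1$, all but
$O(x2^{-(1+c)m})$ odd $k\le x$ have the following property:
\begin{itemize}
\item[$(*)$] if $n\ge0$ and $2^n-1$ is a sum of $m$ powers modulo every divisor
of $k$ of the form $2^N-1$, then it is a sum of $m$ powers modulo $k$.
\end{itemize}
Consequently,
\begin{equation}\label{eq:main}
\#\{k\le x\text{ odd}:k\notin\cC_m\}=\#\cM_m(x)+O\bigl(x2^{-(1+c)m}\bigr)
\ll x2^{-m}.
\end{equation}
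\end{thm}

\begin{proof}
The estimate \eqref{eq:main} follows from the first assertion by
Lemmas~\ref{lem:distinct} and~\ref{lem:mersenne}. Suppose that the first
assertion is false for every $c>0$. Then there is a sequence of pairs $(m,x)$,
with $m\to\infty$, along which at least $x2^{-m-o(m)}$ odd $k\le x$ fail $(*)$.

By Lemma~\ref{lem:count}, we can fix $0<\delta<1/100$, and then
$0<\eta<\delta$, such that
\[
\sum_{v\in\cD_{4\delta},\ v>D}\frac1v\ll D^{-9/10},\qquad
\sum_{v\in\cD_\eta,\ v>D}\frac1v\ll D^{-1+\delta}.
\]
Write $h=h(N)=\max(0,m-N)$. We discard four sets of odd $k\le x$.

Let $\cA_1$ consist of the numbers $(2^N+1)k'$ with $N\ge0.84m$ and
$W(k')\ge m/3$. By Corollary~\ref{cor:W}, $\#\cA_1\ll x2^{-1.1m}$.

Let $\cA_2$ consist of the multiples of numbers $(2^N-1)v$, where $N\ge0.84m$
and
\[
v\in\cD_{4\delta},\ v>2^{m/4},\qquad\text{or}\qquad
v\in\cD_\eta,\ v>2^{h+\delta m/2}.
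\]
Since $N+h=\max(N,m)$ and $h+\delta m/2\le m/4$, we have
$\#\cA_2\ll xm2^{-(1+\delta/4)m}$.

Let $u\in[m,2m]$. Let $\cA_3$ consist of the $k$ with
$|X_{N,r}(k)|\le2^{-u}k$ for some $N\in[m/2,2m]$. Letting $\eps$ tend slowly to
$0$ in Proposition~\ref{prop:dense}, we find $r=o(m)$ such that
$\#\cA_3\le x2^{-u+o(m)}$, uniformly in $u$.

Let $\cA_4$ consist of the $k$ for which \eqref{eq:hyp} fails. By
Lemma~\ref{lem:count}, $\#\cA_4\le x2^{-u+o(m)}$, again uniformly in $u$.

We can therefore choose $u=m+o(m)$ so that some $k$ failing $(*)$ lies in none
of these sets. We have $W(k)\ge m$, since otherwise $G=1+B_{m-1}$ and every
residue is a sum of $m$ powers. So Proposition~\ref{prop:inverse} supplies
$g=2^N\pm1$ and $d$. Note that $N\le m+o(m)$. Write $k=gk'$ and $d=gd'$, so
that $d'\le2^{h+o(m)}$. Let $z=2^n-1$ witness the failure of $(*)$.

If $g=2^N+1$, then $z=2^n+2^N-g$. Writing $-1$ as a sum of at most $W(k')$
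powers modulo $k'$, we express $z$ modulo $k$ by at most $2+2W(k')\le m$
powers, because $k\notin\cA_1$. This is a contradiction. Hence $g=2^N-1$.

By Lemma~\ref{lem:mersenne}, $z\equiv2^w-1\pmod g$ with $1\le w\le m$. Put
$j_0=m-w$ and $J_0=\{0,\ldots,m-1\}\setminus\{j_0\}$. Then
\[
2^{j_0}z\equiv1+\sum_{j\in J_0}2^j\pmod g .
\]
Put $[y]=(2^{Ny}-1)/g$, so that $2^{j+Ny}=2^j+g2^j[y]$. We claim that
\begin{equation}\label{eq:claim}
\text{the sums }\sum_{j\in J_0}2^j[y_j]\text{ with $y_j\ge0$ cover }\Z/k'\Z .
\end{equation}
The claim makes $2^{j_0}z$, and hence $z$, a sum of $m$ powers modulo $k$. This
is the desired contradiction.

To prove \eqref{eq:claim}, note that $k\notin\cA_3$ gives
$|X_{N,r}(k)|\ge2^{-o(m)}|B_r+dG|$. So $X_{N,r}(k)$ has density at least
$2^{-o(m)}$ in some coset of $dG$. Equivalently, the sums
$\sum_{0\le j<r}2^j[y_j]$ include a subset $\Sigma$ of a coset of
$H=d'\Z/k'\Z$ with $|\Sigma|\ge2^{-o(m)}|H|$.

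Put $L=h+\lceil\delta m\rceil$. As $L+2r<m/2$, at one end of $[0,m)$ there is an
interval $[b,b+L+2r)$ not containing $j_0$. The other integers of $[0,m)$ form
an interval $R$, with
\[
0.8m\le|R|\le N,\qquad N-|R|=\delta m+o(m).
\]
Choose independently and uniformly an integer $U\in[0,2^L)$, elements
$Y,Y'\in\Sigma$, and classes $y_j$ modulo $t_k$. Consider
\[
Z=2^bU+2^{b+L}Y+2^{b+L+r}Y'+\sum_{j\in R\setminus\{j_0\}}2^j[y_j]\pmod{k'}.
\]
Since $[0]=0$ and $[1]=1$, every value of $Z$ is a sum as in \eqref{eq:claim}.
By Fourier inversion, it suffices to prove that
$\sum_{\xi\ne0}|\E\,\e(\xi Z)|<1$, where $\xi$ runs over $(1/k')\Z/\Z$.

Let $P(\xi)$ and $Q(\xi)$ be the absolute values of the factors of
$\E\,\e(\xi Z)$ which come from $U$ and from the last sum. Then
$P(\xi)\le2^{-L}/\|2^b\xi\|$. Pairing $y$ with $y+1$, and using
$[y+1]-[y]=2^{Ny}$, we get
\[
|\E_y\e(2^j[y]\xi)|\le\E_y|\cos(\pi2^{j+Ny}\xi)|
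\le1-\tfrac14\E_y\psi(2^{j+Ny}\xi).
\]
Thus $Q(\xi)\ll\exp(-\Theta(\xi)/4)$, where
$\Theta(\xi)=\E_y\sum_{j\in R}\psi(2^{j+Ny}\xi)$.

Suppose that $\xi\ne0$ and $\Theta(\xi)\le\eta m/2$. Completing $R$ to an
interval of length $N$ gives
\[
E(\xi)\le\bigl(\Theta(\xi)+2(N-|R|)\bigr)/N\le4\delta .
\]
As $g\,d(\xi)\mid k$ and $k\notin\cA_2$, it follows that $d(\xi)\le2^{m/4}$.
So $|R|\ge2\log_2d(\xi)$, while
$\sum_{j\in R}\psi(2^{j+Ny}\xi)\le\eta|R|$ for some $y$. Hence
$d(\xi)\in\cD_\eta$. Using $k\notin\cA_2$ again, we get
$d(\xi)\le2^{h+\delta m/2}$, and therefore $P(\xi)\le2^{-\delta m/2}$. We
conclude that $P(\xi)Q(\xi)\ll2^{-\eta m/8}$ for every $\xi\ne0$.

Now let $\xi$ run over one coset of $(1/d')\Z/\Z$. The points $2^b\xi$ are
spaced $1/d'$ apart. Leaving out one nearest to $0$, the sum of $P(\xi)$ is
$O(2^{-L}d'\log(2d'))\le2^{-\delta m+o(m)}$. So the sum of $P(\xi)Q(\xi)$ over
the nonzero elements of any coset is $O(2^{-\eta m/8})$.

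Finally, $|\E\,\e(\xi Y)|$ is constant on each coset. By Parseval's identity,
the sum of its squares over a set of coset representatives is
$|H|/|\Sigma|\le2^{o(m)}$. Doubling permutes the cosets, so the
Cauchy--Schwarz inequality gives
\[
\sum_{\xi\ne0}|\E\,\e(\xi Z)|\le2^{-\eta m/8+o(m)}<1 .
\]
This proves \eqref{eq:claim}, and the theorem.
\end{proof}

The uniform bound $O(x2^{-m})$ is best possible, since $2^{m+1}-1\in\cM_m$
whenever $m+1$ is prime.

We now count $\cM_m$. Let $2N\rho(N,m)$ be the number of odd $v\in[1,2N]$ with
$(2^N-1)v\bmod N\in\{1,\ldots,N-m\}$, and put
\[
\Delta_m=\sum_{N>m}\frac{\rho(N,m)}{2^N-1}.
\]
For a given $N$, the number of odd $k\le x$ satisfying \eqref{eq:M} is
$\rho(N,m)x/(2^N-1)+O(N)$, and it is zero if $2^N-1>x$. For $N<N'$, the least
common multiple of $2^N-1$ and $2^{N'}-1$ is $\gg2^{N+N'/2}$. Hence, for
$x\ge2$,
\begin{equation}\label{eq:countM}
\#\cM_m(x)=\Delta_mx+O\bigl(x2^{-3m/2}+(\log x)^2\bigr).
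\end{equation}
We always have $\rho(N,m)\le(N-m)/N$. We have $\rho(N,m)\ge1/(2N)$ if
$\gcd(N,2^N-1)=1$, for example if $N$ is prime. Thus $\cM_m$ has positive lower
density, and the prime number theorem gives
\begin{equation}\label{eq:Delta}
2^{-m-o(m)}\le\Delta_m\ll2^{-m}/m .
\end{equation}

\begin{cor}\label{cor:any}
If $m(k)\to\infty$, however slowly, then $k\in\cC_{m(k)}$ for almost all odd
$k$. This is false for every bounded function $m(k)$.
\end{cor}

\begin{proof}
By \eqref{eq:main}, the exceptions have upper density $O(2^{-m})$ for every
fixed $m$. If instead $m(k)\le m$ for all $k$, they include $\cM_m$.
\end{proof}

For use here and in the next section, we note that \eqref{eq:erdos} gives
\begin{equation}\label{eq:rom}
\sum_{p>y}\frac1{pt_p}\ll y^{-1/3},
\end{equation}
on separating the primes with $t_p\le p^{1/3}$. We call an integer
\emph{$y$-rough} if it has no prime factor up to $y$. These integers have
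density $\asymp1/\log y$.

\begin{cor}\label{cor:mean}
For large $x$,
\[
\sum_{k\le x,\ k\text{ odd}}\frac{a_k}{2^k}\asymp x\log\log x,\qquad
\sum_{k\le x,\ k\text{ odd}}\frac{c_k}{2^k}\asymp\log x\log\log x .
\]
\end{cor}

\begin{proof}
The first sum has the order of
$x+\sum_m2^m\#\{k\le x\text{ odd}:k\notin\cC_m\}$. By \eqref{eq:main}, each
term is $O(x)$, and it vanishes for $m>\log_2x+O(1)$. So the terms with
$m>m_1:=\log_2(x/(\log x)^2)$ contribute $O(x\log\log x)$. By \eqref{eq:main}
and \eqref{eq:countM}, the others contribute
$x\sum_{m\le m_1}2^m\Delta_m+O(x)$.

By \eqref{eq:Delta}, the last sum is $O(\log m_1)$. It is also $\gg\log m_1$,
because $2^m\Delta_m\gg1/m$ when $N=m+1$ is prime to $2^N-1$, and such $N$ have
positive lower density. Indeed, $p\mid\gcd(N,2^N-1)$ implies $pt_p\mid N$. By
\eqref{eq:rom}, this excludes at most half of the $y$-rough integers when $y$
is a large constant. The second estimate follows by partial summation.
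\end{proof}

\begin{cor}\label{cor:hamming}
We have $\#\{n\le x:M(n)>m\}\ll x2^{-m}$ for all $m,x\ge1$. In particular,
$\sum_{n\le x}M(n)\ll x$.
\end{cor}

\begin{proof}
Suppose that $k$ satisfies $(*)$ and has no divisor $2^N-1$ with $N>m$. By
Lemma~\ref{lem:mersenne}, $0=2^0-1$ is a sum of $m$ powers modulo $k$, so
$M(k)\le m$. This proves the bound for odd integers. The general case follows
from $M(2n)=M(n)$.
\end{proof}

\section{$\cC_6$ is of positive density}\label{sec:density}

By GRH we mean the Riemann hypothesis for the Dedekind zeta functions of the
fields $\mathbb Q(\e(1/n),2^{1/n})$. Proofs of it have very recently been
announced (see \cite{ERH}). We have not examined them, and keep it as an
explicit assumption.

\begin{thm}\label{thm:density}
For every $m\ge6$, the set $\cC_m$ has an asymptotic density $\delta_m$, and
$0<\delta_m<1/2$. Moreover,
\[
\tfrac12-\delta_m=\Delta_m+O\bigl(2^{-(1+c)m}\bigr)\sim\Delta_m
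\qquad(m\to\infty).
\]
Under GRH, $\cC_m$ has a density in $(0,1/2)$ for $2\le m\le5$ as well, so that
$\cC_1$ is the only one of these sets with density zero.
\end{thm}

\begin{proof}
Fix $m$. If $m\ge6$, put $\cN=\cR$. If $2\le m\le5$, let $\cN$ consist of $\cR$
and the primes with $t_p<p^{0.9}$. Under GRH, Kurlberg and Pomerance
\cite[Theorem 23]{KP} show that the number of $p\le x$ with $t_p\le p/\log x$
is $O(x\log\log x/(\log x)^2)$. Together with Lemma~\ref{lem:core}, this shows
that $\sum_{n\in\cN}1/n$ converges in both cases.

Let $y$ be large. Call $k$ \emph{regular} if it has no divisor in $\cN$
exceeding $y$, and no prime $p>y$ divides both $k$ and $z=2^{k+m}-1$. If $k=pv$
and $p\mid z$, then $t_p\mid v+m$, since $p\equiv1\pmod{t_p}$. For a given
$p\le x$, this allows at most $(m+1)x/(pt_p)$ values $k\le x$. By
\eqref{eq:rom}, the irregular $k$ have upper density at most
\begin{equation}\label{eq:irreg}
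\sum_{n\in\cN,\ n>y}\frac1n+O_m(y^{-1/3}),
\end{equation}
which tends to $0$ as $y\to\infty$.

Starting from a regular $k$, divide by free primes $p>y$ one at a time, as long
as possible, and let $d$ be the result. Either $d\in\cR$ and so $d\le y$, or
$d\le y_1:=\prod_{p\le y}p^2$. Thus $d\le y_1$ in both cases. None of the
removed primes divides $z$. By \eqref{eq:lift} with $N=1$ and
Lemma~\ref{lem:cosets}, if $z$ is a sum of $m$ powers modulo $d$, then it is
one modulo $k$.

By Lemma~\ref{lem:distinct}, a regular $k$ therefore lies in $\cC_m$ if and
only if $2^{k+m}-1$ is a sum of $m$ powers modulo every divisor of $k$ up to
$y_1$. This condition is periodic in $k$. So $\cC_m$ differs from a periodic
set by a set of upper density at most \eqref{eq:irreg}. Letting $y\to\infty$,
we see that $\delta_m$ exists.

If $k$ is regular and $y$-rough, then $d$ has no free prime. So $d\in\cR$,
whence $d\le y$, whence $d=1$ and $k\in\cC_m$. Among the $y$-rough integers,
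the multiples of $n$ have relative density at most $1/n$. Since
$\sum_{n\in\cN}1/n$ converges, these bounds can be summed. The irregular
integers thus have relative upper density at most
\[
\sum_{n\in\cN,\ n>y}\frac1n+O_m(y^{-1/3}\log y),
\]
which is less than $1$ for large $y$. Hence $\delta_m>0$.

Finally, $\delta_m<1/2$ because $\cM_m$ has positive lower density. The
asymptotic formula follows from \eqref{eq:main}, \eqref{eq:countM} and
\eqref{eq:Delta}.
\end{proof}

\begin{thebibliography}{9}

\bibitem{EV} S. Eberhard and P. P. Varj\'u, \emph{Mixing time of the
Chung--Diaconis--Graham random process}, Probab. Theory Related Fields
\textbf{179} (2021), 317--344.

\bibitem{El} C. Elsholtz, \emph{Almost all primes have a multiple of small
Hamming weight}, arXiv:1602.05974.

\bibitem{FILS} H. Fredricksen, E. J. Ionascu, F. Luca and P. St\u anic\u a,
\emph{Minimal Niven numbers}, Acta Arith. \textbf{132} (2008), 135--159;
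arXiv:0803.0477.

\bibitem{Ga} P. X. Gallagher, \emph{Primes and powers of $2$}, Invent. Math.
\textbf{29} (1975), 125--142.

\bibitem{ILM} E. J. Ionascu, F. Luca and T. Merino, \emph{On the average value
of the minimal Hamming multiple}, arXiv:2412.10839.

\bibitem{KP} P. Kurlberg and C. Pomerance, \emph{On the period of the linear
congruential and power generators}, Acta Arith. \textbf{119} (2005), 149--169.

\bibitem{Sh} I. D. Shkredov, \emph{On exponential sums over multiplicative
subgroups of medium size}, Finite Fields Appl. \textbf{30} (2014), 72--87;
arXiv:1311.5726.

\bibitem{St} K. B. Stolarsky, \emph{Integers whose multiples have anomalous
digital frequencies}, Acta Arith. \textbf{38} (1980), 117--128.

\bibitem{ERH} \emph{An alternative proof of the extended Riemann hypothesis for
Dedekind zeta functions}, preprint, arXiv:2612.21460.

\end{thebibliography}

\end{document}
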